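\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cH}{{\cal H}}
\begin{document}
\title{Short-range magnetic order in the t-J model with arbitrarily weak
disorder: exclusion of spiral and stripe long-range order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that spiral and stripe long-range order cannot occur in the ground
state of the 2D t-J model once an arbitrarily weak, spin-rotation-invariant
random exchange is added. The random couplings must be present at all
distances but may decay as fast as one likes. For every $J/t$ and every
doping, the spin structure factor is independent of the sample and of the
boundary conditions, and Bragg peaks are possible only at wave vectors with
components $0$ or $\pi$. A weak random spin anisotropy removes these as well.
There is no phase separation, and at $J/t=0.4$ the nearest-neighbour
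correlation stays antiferromagnetic at least up to $7.5\%$ doping. The proof
treats the full quantum model without approximation.
\end{abstract}

Neutron scattering on La$_{2-x}$Sr$_x$CuO$_4$ shows that a few percent of
holes remove the antiferromagnetic (AFM) {\it long-range order} (LRO) of the
CuO$_2$ planes and leave incommensurate peaks of finite
width~\cite{Ke92,Wa99}. The t-J model is the usual starting point for
explaining this {\it short-range order} (SRO). Schindelin, Trapper, Fehske and
B\"uttner~\cite{STFB} treated it with static slave-boson fields in a pair
approximation. At $J/t=0.4$ they found a paramagnetic saddle point with AFM SRO
that lies below the spiral states and is locally stable against phase
separation. Other approaches favour spiral LRO~\cite{SS89,SK04} or find stripes
in close competition with uniform states~\cite{WS98,CRT14}. All these
conclusions rest on approximate energies, and the Mermin--Wagner argument gives
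no information at $T=0$.

A doped crystal also contains quenched disorder. Effective field theories and
classical simulations predict that weak non-magnetic disorder destroys spiral
LRO~\cite{HCM04,DAV20} and stripe LRO~\cite{NTK14,MS15} in two dimensions. The
closest rigorous result is the theorem of Aizenman and Wehr~\cite{AW90}, which
confirms the Imry--Ma argument~\cite{IM75} and was extended to quantum systems
in Ref.~\cite{AGL12}: in two dimensions the spatial average of an observable is
unique if a random field couples to that observable. For classical systems there
are versions without translation invariance~\cite{DHP} and for broken lattice
symmetries~\cite{ACHP}. These theorems do not by themselves exclude magnetic
order, because non-magnetic disorder has no linear coupling to the spin.

In this article we prove the suppression of spiral and stripe LRO for the
square-lattice model
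\begin{align}
\cH&=-t\sum_{\langle xy\rangle\sigma}\big(\tilde c^\dagger_{x\sigma}
\tilde c^{}_{y\sigma}+{\rm H.c.}\big)
+J\sum_{\langle xy\rangle}\Big(\vec S_x\cdot\vec S_y-\frac14 n_xn_y\Big)
-\mu\sum_x n_x+V\,,\label{H}\\
V&=\sum_x\sum_{r\in\mathbb Z^2_+}\varepsilon_r\,\xi_{x,r}\,
\vec S_x\cdot\vec S_{x+r}\,.\label{V}
\end{align}
Here $\mathbb Z^2_+$ consists of the $r$ with $r_1>0$, or with $r_1=0$ and
$r_2\ge0$. Since $\vec S_x^{\,2}=\frac34n_x$, the term $r=0$ is a random
potential. The $\xi_{x,r}$ are independent and identically distributed on
$[-1,1]$, with an even density that is positive and $C^1$ in the open interval
(the box distribution, for example). The amplitudes are any numbers
$\varepsilon_r>0$, $r\in\mathbb Z^2$, that are invariant under rotation by
$90^\circ$ and satisfy $\sum_r(1+|r|)\varepsilon_r<\infty$. Thus the disorder
strength per site, $v=\frac34\sum_{r\in\mathbb Z^2_+}\varepsilon_r$, may be
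arbitrarily small. Adding small random terms of every type is a device known from
the ``generic'' models of spin-glass theory~\cite{Pa13}.

For a square $B$, let $\cH_B$ be the sum of the terms supported in $B$ and $E_B$
its lowest eigenvalue. We write $\Lambda=\Lambda_L=\{1,\dots,L\}^2$, and $\E$
for the disorder average. States $\rho_L$ on $\Lambda_L$, pure or mixed and
possibly dependent on the disorder, form a {\it low-energy sequence} if
$\rho_L(\cH_\Lambda)-E_\Lambda=o(L^2)$. This includes ground states with open,
periodic or pinned boundaries. Ground states at fixed electron number will be
seen to qualify too. Our main result is that, for all $t$, $J$ and $\mu$, there
is a non-random positive measure $\cS$ on the Brillouin zone such that, with
probability one, every low-energy sequence obeys
\begin{equation}
\lim_{L\to\infty}\frac1{L^2}\sum_{x,\,x+r\in\Lambda}
\rho_L(\vec S_x\cdot\vec S_{x+r})=C(r)=\int e^{ik\cdot r}\,\cS(dk)
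\label{corr}
\end{equation}
for all $r$, and that the weight of a Bragg peak in this structure factor
satisfies
\begin{equation}
\cS(\{Q\})=0\qquad\mbox{unless}\qquad
Q\in\{(0,0),(\pi,0),(0,\pi),(\pi,\pi)\}\,.
\label{main}
\end{equation}
The idea is that the disorder forces the ordered moments at different wave
vectors to be orthogonal in spin space. Any other $Q$ has four images under
lattice rotations, and spin space has only three dimensions.

We begin with the effect of boundaries. Only operators that are even in the
fermions occur, so restrictions and products of states can be formed as for
spins. Constants $c$ are independent of the system size and of the $\xi$'s. By
the assumption on $\varepsilon_r$ there is a constant $b$ such that the terms
linking a square of side $\ell$ to its exterior have total norm at most $b\ell$.
Let $\rho$ be a ground state of $\cH_B+Y$, let $B'\subset B$ be a square of side
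$\ell'$, and let the terms of $Y$ that touch $B'$ have total norm at most $y$.
Replacing $\rho$ inside $B'$ by a ground state of $\cH_{B'}$ cannot lower the
energy, and therefore
\begin{equation}
\rho(\cH_{B'})\le E_{B'}+2b\ell'+2y\,.
\label{replace}
\end{equation}
We call a state on $B$ {\it stable} if $\rho(\cH_{B'})\le E_{B'}+\kappa\ell'$ for
all squares $B'\subset B$, including $B$ itself, where $\kappa=2b+1$. The stable
states form a compact set, which is non-empty by (\ref{replace}) and depends only
on the couplings inside $B$. The restriction of a stable state to a smaller
square is stable.

Fix $r\in\mathbb Z^2_+$ and non-random real weights $|w_x|\le1$, and put
\begin{equation}
O_x=\vec S_x\cdot\vec S_{x+r}\,,\qquad W_B=\sum_{x,\,x+r\in B}w_xO_x\,,
\end{equation}
so that $\|O_x\|\le\frac34$. Let $m^+_B$ and $m^-_B$ be the maximum and the
minimum of $\rho(W_B)/|B|$ over the stable states, and let
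$D_B=m_B^+-m_B^-\in[0,\frac32]$. We first show that
\begin{equation}
d_L\equiv\sup_w\,\E D_{\Lambda_L}\;\longrightarrow\;0\qquad(L\to\infty)\,.
\label{gap}
\end{equation}
This is the Aizenman--Wehr mechanism with arbitrary weights. The proof adapts the
convexity argument of Dario, Harel and Peled~\cite{DHP} to quantum states.

Place $\lfloor L/\ell\rfloor^2$ disjoint squares $B_j$ of side $\ell$ in
$\Lambda$. Then $\|W_\Lambda-\sum_jW_{B_j}\|\le\theta L^2$ with
$\theta=c\,(1/\ell+\ell/L)$, and hence
\begin{equation}
D_\Lambda\le\frac{\ell^2}{L^2}\sum_jD_{B_j}+2\theta\,.
\label{sub}
\end{equation}
In particular $d_L\le d_\ell+2\theta$, so $d=\lim d_L$ exists. The $D_{B_j}$ are
independent and bounded. Taking $\ell$ large in (\ref{sub}) and using Chebyshev's
inequality, we see that $\E(D_\Lambda-d)_+\to0$ uniformly in $w$. For each $L$
choose weights that come within $1/L$ of the supremum in (\ref{gap}). Then
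$\E D_\Lambda\to d$ as well, so that $D_\Lambda\to d$ in probability.

Next we shift the disorder. Given $\eta>0$, take a $C^1$ function $0\le g\le1$
with compact support in $(-1,1)$ and $\E[1-g(\xi)]\le\eta$. For fixed $u$ and
large $L$, replace the couplings of the terms occurring in $W_\Lambda$ by
\begin{equation}
\xi^u_{x,r}=\xi_{x,r}+\frac uL\,w_x\,g(\xi_{x,r})\,,
\end{equation}
and leave all others unchanged. For small $s$ the map $\xi\mapsto\xi+sg(\xi)$ is
a diffeomorphism of $[-1,1]$. It multiplies the probability density by a factor
that is uniformly $1+O(s)$ and has mean one, so the mean square of this factor is
at most $1+c_gs^2$. At most $L^2$ variables are shifted, each with $|s|\le|u|/L$.
The Schwarz inequality therefore gives, for every event ${\cal A}$,
\begin{equation}
{\rm Prob}(\xi^u\in{\cal A})\le e^{c_gu^2/2}\,
{\rm Prob}(\xi\in{\cal A})^{1/2}.
\end{equation}
Consequently $\E D_\Lambda(\xi^u)\to d$ for every fixed $u$.

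The shift adds $(\varepsilon_ru/L)\tilde W$ to $\cH_\Lambda$, where
$\tilde W=\sum_xw_xg(\xi_{x,r})O_x$. The quantity $Z=\|W_\Lambda-\tilde W\|/L^2$
has mean at most $\eta$. Let $\rho$ be stable for $\xi^u$ and $\rho'$ stable for
$\xi^{u+U}$, with $U>0$. Each state is within $\kappa L$ of the ground-state
energy of its own Hamiltonian, so we may use the other as a trial state. Adding
the two inequalities yields
$(\varepsilon_rU/L)[\rho'(\tilde W)-\rho(\tilde W)]\le2\kappa L$, and thus
\begin{equation}
m^+_\Lambda(\xi^{u+U})\le m^-_\Lambda(\xi^u)+\frac{2\kappa}{\varepsilon_rU}+2Z\,.
\label{mono}
\end{equation}
The cancellation of $L$ in this step is special to two dimensions. By
(\ref{mono}), the sum of $D_\Lambda(\xi^u)$ over $u=U,2U,\dots,qU$ telescopes and
is at most $\frac32+q\,(2\kappa/\varepsilon_rU+2Z)$. Averaging and letting
$L\to\infty$, we obtain $d\le3/(2q)+2\kappa/(\varepsilon_rU)+2\eta$. Since $q$,
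$U$ and $\eta$ are arbitrary, $d=0$ and (\ref{gap}) is proved.

To pass from stable states to all low-energy states, fix any sequence of weights
and set $A_L=W_\Lambda/L^2$ and $\bar w_L=L^{-2}\sum_{x\in\Lambda}w_x$. Let
$\psi_\pm$ be ground states of $\cH_\Lambda\pm hW_\Lambda$ with $h=1/(3\ell)$.
For squares of side $\ell'\le\ell$, Eq.~(\ref{replace}) holds with
$y=\frac32h\ell'^2\le\ell'/2$. The restrictions of $\psi_\pm$ to each $B_j$ are
therefore stable. If $\rho(\cH_\Lambda)\le E_\Lambda+\Delta L^2$, the variational
principle gives
$\psi_+(A_L)-\Delta/h\le\rho(A_L)\le\psi_-(A_L)+\Delta/h$. It follows that
\begin{equation}
a^--\theta-3\ell\Delta\;\le\;\rho(A_L)\;\le\;a^++\theta+3\ell\Delta\,,\qquad
a^\pm=\frac{\ell^2}{L^2}\sum_jm^\pm_{B_j}\,.
\label{sandwich}
\end{equation}
Here $\E a^+-\E a^-\le d_\ell$. By Hoeffding's inequality and the Borel--Cantelli
lemma, $a^\pm-\E a^\pm\to0$ almost surely as $L\to\infty$, for each $\ell$.

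The common value is identified by symmetry. Let $\omega_L$ be the normalized
ground-state projection on the $L\times L$ torus, built from the $\xi_{x,r}$ with
$x\in\Lambda_L$ and $|r|_\infty<L/2$. The torus Hamiltonian differs from
$\cH_\Lambda$ by $O(L)$ in norm, so $\omega_L$ has $\Delta=O(1/L)$. The averaged
state $\E\omega_L$ is invariant under translations and under rotation by
$90^\circ$. We write $\E\omega_L(\vec S_x\cdot\vec S_y)=C_L(y-x)$, so that
$\E\omega_L(A_L)=C_L(r)\bar w_L+O(1/L)$. Comparing (\ref{sandwich}) for $\rho$
with its disorder average for $\omega_L$, we find almost surely, for all $\ell$
and $\Delta$,
\begin{equation}
\limsup_{L\to\infty}\;\sup_\rho\,|\rho(A_L)-C_L(r)\bar w_L|
\le d_\ell+\frac c\ell+3\ell\Delta\,.
\label{uniform}
\end{equation}
The supremum runs over all states with excess energy at most $\Delta L^2$.

For $w\equiv1$ we have $\E a^\pm\to\E m^\pm_{\Lambda_\ell}$. All limit points of
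$C_L(r)$ then lie in an interval of length $d_\ell+c/\ell$, for every $\ell$, so
$C(r)=\lim C_L(r)$ exists. As a limit of correlation functions, $C$ is positive
definite. It is thus the Fourier transform of a positive measure $\cS$, which
inherits the fourfold rotation symmetry. Eq.~(\ref{uniform}) with $w\equiv1$ now
proves (\ref{corr}).

We also need to control the {\it quantum fluctuations} of $A_L$, a point left
open in Ref.~\cite{AGL12}. At $T=0$ this can be done because a function of an
averaged observable creates only a bounded amount of energy
(cf.~Ref.~\cite{KT94}). Put $X=\frac14[A_L-C(r)\bar w_L]$ and
${\cal K}=\cH_\Lambda-E_\Lambda\ge0$. Then $\|X\|\le\frac38$ and
$\|[X,{\cal K}]\|\le c$. The operators $F_\pm=\sin(\frac\pi4\pm X)$ satisfy
\begin{align}
F_+{\cal K}F_++F_-{\cal K}F_-
&=\tfrac12\big(e^{iX}{\cal K}e^{-iX}+e^{-iX}{\cal K}e^{iX}\big)\le{\cal K}+c\,,\\
F_\pm^2&=\tfrac12(1\pm\sin2X)\ge0.15\,.
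\end{align}
If $\rho_L$ is a low-energy sequence, the normalized states $F_\pm\rho_LF_\pm$
are therefore low-energy sequences as well. By (\ref{uniform}) and (\ref{gap}),
$\rho_L\big(X(1\pm\sin2X)\big)\to0$ for both signs. We subtract the two relations
and use $X\sin2X\ge X^2$. The result is that, almost surely, every low-energy
sequence obeys
\begin{equation}
\rho_L\Big(\big[A_L-C(r)\bar w_L\big]^2\Big)\longrightarrow0\,.
\label{conc}
\end{equation}

We now turn to the Bragg peaks. For each $L$ choose $N\ge8L$ so large that
$|C_N(r)-C(r)|\le1/L$ for $|r|_\infty\le2L$. By the argument leading to
(\ref{replace}), the restrictions of $\omega_N$ to $\Lambda_L$ form a low-energy
sequence. For non-random operators let $\langle X\rangle=\E\omega_N(X)$ and
$\|X\|_*=\langle X^\dagger X\rangle^{1/2}$, and note that
$\|YX\|_*\le\|Y\|\,\|X\|_*$. We apply (\ref{conc}) with the weights
$\cos k\cdot x$ and $\sin k\cdot x$, whose averages vanish for $k\ne0$. Bounded
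convergence gives, for each fixed $k$ and $y\in\mathbb Z^2_+$,
\begin{equation}
\Big\|\frac1{L^2}\sum_{x\in\Lambda}e^{ik\cdot x}\,\vec S_x\cdot\vec S_{x+y}
-\delta_{k,0}\,C(y)\Big\|_*\longrightarrow0\,.
\label{mod}
\end{equation}
The terms with $x+y\notin\Lambda$ contribute only $O(1/L)$.

For $R\le L$ we introduce the global and the local magnetic amplitudes
\begin{equation}
\vec M_Q=\frac1{L^2}\sum_{x\in\Lambda_L}e^{-iQ\cdot x}\vec S_x\,,\qquad
\vec M^R_Q(x)=\frac1{R^2}\sum_{y\in\Lambda_R}e^{-iQ\cdot(x+y)}\vec S_{x+y}\,,
\end{equation}
and the function $f_R(k)=R^{-2}\sum_{y\in\Lambda_R}e^{ik\cdot y}$. It obeys
$|f_R|\le1$, $f_R(0)=1$, and $f_R(k)\to0$ for $k\neq0$ as $R\to\infty$. For
$x\in\Lambda$, our choice of $N$ implies
\begin{align}
\sum_\alpha\|M^\alpha_Q-M^{R,\alpha}_Q(x)\|_*^2
&=\int\big|f_L(k-Q)-e^{i(k-Q)\cdot x}f_R(k-Q)\big|^2\cS(dk)+O(1/L)\nonumber\\
&\le2\int_{k\ne Q}\big(|f_L(k-Q)|^2+|f_R(k-Q)|^2\big)\cS(dk)+O(1/L)\,.
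\label{loc}
\end{align}
The point $k=Q$ drops out because the first integrand vanishes there. Hence
(\ref{loc}) tends to zero, uniformly in $x$, when $L\to\infty$ and then
$R\to\infty$.

Take any four distinct wave vectors $Q_1,\dots,Q_4$ and form the {\it Gram
matrix}
\begin{equation}
G_{ij}=\vec M_{Q_i}^\dagger\cdot\vec M^{}_{Q_j}
=\frac1{L^2}\sum_{x\in\Lambda}e^{iQ_i\cdot x}\,\vec S_x\cdot\vec M_{Q_j}\,.
\end{equation}
By (\ref{loc}) we may replace $\vec M_{Q_j}$ in the term $x$ by
$\vec M^R_{Q_j}(x)$, with an error in $\|\cdot\|_*$ that vanishes in the same
double limit. This turns $G_{ij}$ into
\begin{equation}
\frac1{R^2}\sum_{y\in\Lambda_R}e^{-iQ_j\cdot y}\,
\frac1{L^2}\sum_{x\in\Lambda}e^{i(Q_i-Q_j)\cdot x}\,\vec S_x\cdot\vec S_{x+y}\,.
\end{equation}
According to (\ref{mod}), this operator converges for $L\to\infty$ to the number
$\delta_{ij}\int f_R(k-Q_j)\cS(dk)$. Letting $R\to\infty$, we arrive at
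\begin{equation}
\big\|G_{ij}-\delta_{ij}\,\cS(\{Q_j\})\big\|_*\longrightarrow0\,.
\label{gram}
\end{equation}

Define $\det G=\sum_\pi{\rm sgn}(\pi)\,G_{1\pi(1)}\cdots G_{4\pi(4)}$. The entries
are uniformly bounded, so (\ref{gram}) lets us replace them by their limits one at
a time, starting from the right. This gives
$\langle\det G\rangle\to\prod_j\cS(\{Q_j\})$. On the other hand, $G$ is the
product of a $4\times3$ and a $3\times4$ matrix, and its determinant would vanish
identically if the components $M^\alpha_Q$ commuted. Their commutators have norm
at most $L^{-2}$, so $\|\det G\|=O(L^{-2})$. We conclude that
\begin{equation}
\cS(\{Q_1\})\,\cS(\{Q_2\})\,\cS(\{Q_3\})\,\cS(\{Q_4\})=0\,.
\end{equation}
The structure factor thus has {\it at most three Bragg peaks}. If $2Q\ne0$ modulo
$2\pi$, the four images of $Q$ under rotation by $90^\circ$ are distinct and carry
equal weights. These weights must vanish, which proves (\ref{main}).

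The usual order parameter is bounded by the Bragg weight. Indeed, $\vec M_Q$
differs by $O(R/L)$ in norm from the average of $\vec M^R_Q(x)$ over those $x$ for
which $x+\Lambda_R\subset\Lambda$. The Schwarz inequality and (\ref{corr}) then
give, almost surely, for every low-energy sequence and all $Q_L\to Q$,
\begin{equation}
\limsup_{L\to\infty}\rho_L\big(\vec M^\dagger_{Q_L}\cdot\vec M^{}_{Q_L}\big)
\le\lim_{R\to\infty}\int|f_R(k-Q)|^2\cS(dk)=\cS(\{Q\})\,.
\end{equation}
Spirals of any pitch and direction, spin stripes of any period larger than two,
and their superpositions are therefore excluded.

The remaining peaks disappear if the disorder has a spin-orbit part, as expected
from the random-anisotropy argument~\cite{PPR78}. Add to $V$ the terms
$\varepsilon'_r\,\xi^{\alpha\beta}_{x,r}S^\alpha_xS^\beta_{x+r}$ for
$r\in\mathbb Z^2_+\setminus\{0\}$ and all spin components $\alpha,\beta$. The new
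amplitudes and independent variables obey the same conditions as before, and their
norm per site is included in $v$. The derivation of (\ref{conc}) now applies also
to $O_x=S_x^\alpha S^\beta_{x+r}$. The law of the disorder is invariant under
cyclic permutation of the spin axes and under rotation by $\pi$ about each axis.
The limit belonging to this $O_x$ is therefore $\frac13\delta_{\alpha\beta}C(r)$.
Since $\Lambda_R$ does not contain $y=0$, the steps leading to (\ref{gram}) give
\begin{equation}
\big\|M_Q^{\alpha\dagger}M_Q^\beta
-\tfrac13\delta_{\alpha\beta}\,\cS(\{Q\})\big\|_*\longrightarrow0\,.
\end{equation}
The $2\times2$ minors of the matrix $M_Q^{\alpha\dagger}M_Q^\beta$ are
$O(L^{-2})$, so $\cS(\{Q\})=0$. For all $J/t$ and all dopings we thus have
\begin{equation}
\begin{array}{l@{\;:\qquad}l}
\mbox{isotropic disorder}&\cS(\{Q\})=0\quad\mbox{if }2Q\ne0\,,\\[2pt]
\mbox{with random anisotropy}&\cS(\{Q\})=0\quad\mbox{for every }Q\,.
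\end{array}
\end{equation}
In the second case Wiener's theorem gives
$R^{-2}\sum_{r\in\Lambda_R}C(r)^2\to0$. Only locality and symmetry were used, so
the same conclusions hold for the t-t$'$-J and Hubbard models.

The case $r=0$ rules out {\it phase separation}. All low-energy sequences have
the density $n(\mu)=\frac43C(0)$. A ground state at $\mu'$ has
$\Delta\le|\mu'-\mu|$ with respect to the Hamiltonian at $\mu$, so (\ref{uniform})
shows that $n(\mu)$ is continuous. It tends to $0$ and $1$ for $\mu\to\mp\infty$
and hence takes every value in between. Moreover, (\ref{conc}) with
$w_x=\varphi(x/L)$, $\varphi$ continuous, shows that the macroscopic density
profile is uniform and does not fluctuate.

One may equally well fix the electron number $N_e$. Let $\Psi$ be a ground state
in that sector. The trial states $\tilde c_{x\sigma}\Psi$ have total squared norm
$N_e$, and their total excess energy is
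$\sum_{x\sigma}\langle\Psi|\tilde c^\dagger_{x\sigma}
[\cH_\Lambda,\tilde c^{}_{x\sigma}]|\Psi\rangle\le cL^2$. The same bound holds for
the states $\tilde c^\dagger_{x\sigma}\Psi$, with total squared norm $2(L^2-N_e)$.
At densities away from $0$ and $1$, the sector energy therefore changes by $O(1)$
per electron. Ground states with $N_e/L^2\to n(\mu)\in(0,1)$ thus form a
low-energy sequence at $\mu$.

To see that AFM SRO survives, let $t>0$, $0<J\le8t$ and
$0<\delta=1-n\le\frac14$. Write $C_1$ for $C(r)$ on a nearest-neighbour bond.
Consider a limit point of the states $\E\omega_L$, and let $p$ be the probability
of two holes on a bond. The hopping operator of a bond has norm one and acts only
if the bond carries exactly one hole, which happens with probability
$2(\delta-p)$. The t-J energy per site therefore satisfies
\begin{equation}
e\ge-4t(\delta-p)+2JC_1-\frac J2(1-2\delta+p)
\ge-4t\delta+2JC_1-\frac J2(1-2\delta)\,.
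\label{lower}
\end{equation}
For an upper bound we use a trial state of the kind introduced in
Ref.~\cite{EKL90}. A fraction $1-4\delta$ of the lattice is in the undoped N\'eel
product state, with energy $-J$ per site. The rest is fully polarized, with the
quarter $|k_1-\pi|,|k_2-\pi|\le\pi/2$ of the band empty and energy $-2t/\pi$ per
site. Hence $e\le-J(1-4\delta)-8t\delta/\pi+2v$. Together with (\ref{lower}) this
yields
\begin{equation}
C_1\le-\frac14+\Big[\frac32+\Big(2-\frac4\pi\Big)\frac tJ\Big]\delta+\frac vJ\,.
\end{equation}
At $J/t=0.4$, the value studied in Ref.~\cite{STFB}, we get
$C_1\le-\frac14+3.32\,\delta+v/J$. For weak disorder this is negative throughout
$\delta\le0.075$.

At any doping, comparison with a clean ground state shows that $e$ exceeds the
clean minimum by at most $2v$. Thus every limit point of $C$ for $v\to0$ at fixed
$\delta$ is the correlation function of a translation- and rotation-invariant
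state that minimizes the clean energy density. In particular, suppose that all
such clean states share a structure factor with spiral or stripe peaks. Then $\cS$
converges weakly to it, although for each $v>0$ it contains no delta function at
those wave vectors. Weak disorder converts this LRO into SRO whose peaks become
arbitrarily sharp as $v\to0$.

The result has definite limits. It does not decide the order of the strictly clean
model, and our proof of (\ref{main}) does not cover disorder of finite range. With
isotropic disorder alone, N\'eel, ferromagnetic and period-two order are not
excluded. We obtain no bound on the correlation length, and the moments may freeze
into a spin glass. Within these limits, the suppression of spiral LRO and the
stability against phase separation, found in Ref.~\cite{STFB} at a saddle point,
hold exactly for all couplings and dopings.

\begin{thebibliography}{99}
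\bibitem{Ke92}
B. Keimer et al., Phys. Rev. B {\bf 46} (1992) 14034.
\bibitem{Wa99}
S. Wakimoto et al., Phys. Rev. B {\bf 60} (1999) R769.
\bibitem{STFB}
C. Schindelin, U. Trapper, H. Fehske, and H. B\"uttner, arXiv:cond-mat/9606171.
\bibitem{SS89}
B. I. Shraiman and E. D. Siggia, Phys. Rev. Lett. {\bf 62} (1989) 1564.
\bibitem{SK04}
O. P. Sushkov and V. N. Kotov, Phys. Rev. B {\bf 70} (2004) 024503.
\bibitem{WS98}
S. R. White and D. J. Scalapino, Phys. Rev. Lett. {\bf 80} (1998) 1272.
\bibitem{CRT14}
P. Corboz, T. M. Rice, and M. Troyer, Phys. Rev. Lett. {\bf 113} (2014) 046402.
\bibitem{HCM04}
N. Hasselmann, A. H. Castro Neto, and C. Morais Smith, Phys. Rev. B {\bf 69}
(2004) 014424.
\bibitem{DAV20}
S. Dey, E. C. Andrade, and M. Vojta, Phys. Rev. B {\bf 101} (2020) 020411(R).
\bibitem{NTK14}
L. Nie, G. Tarjus, and S. A. Kivelson, Proc. Natl. Acad. Sci. USA {\bf 111} (2014)
7980.
\bibitem{MS15}
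D. F. Mross and T. Senthil, Phys. Rev. X {\bf 5} (2015) 031008.
\bibitem{AW90}
M. Aizenman and J. Wehr, Commun. Math. Phys. {\bf 130} (1990) 489.
\bibitem{IM75}
Y. Imry and S.-k. Ma, Phys. Rev. Lett. {\bf 35} (1975) 1399.
\bibitem{AGL12}
M. Aizenman, R. L. Greenblatt, and J. L. Lebowitz, J. Math. Phys. {\bf 53} (2012)
023301.
\bibitem{DHP}
P. Dario, M. Harel, and R. Peled, arXiv:2101.01711.
\bibitem{ACHP}
I. Ayuso Ventura, L. Chiarini, T. Helmuth, and E. Powell, arXiv:2601.05798.
\bibitem{Pa13}
D. Panchenko, {\it The Sherrington--Kirkpatrick Model} (Springer, New York, 2013).
\bibitem{KT94}
T. Koma and H. Tasaki, J. Stat. Phys. {\bf 76} (1994) 745.
\bibitem{PPR78}
R. A. Pelcovits, E. Pytte, and J. Rudnick, Phys. Rev. Lett. {\bf 40} (1978) 476.
\bibitem{EKL90}
V. J. Emery, S. A. Kivelson, and H. Q. Lin, Phys. Rev. Lett. {\bf 64} (1990) 475.
\end{thebibliography}
\end{document}
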